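# Isolated models and a short proof of Shelah's transfer theorem for ω-successful frames

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak s$ be a good $\lambda$-frame and $K$ the abstract elementary class (AEC) it generates. For $\mu>\lambda$, define $\mathfrak s[\mu]$ as follows.

- Its models are the $N\in K$ of size $\mu$ in which every basic type over a submodel of size $\lambda$ has an independent set of $\mu$ realizations.
- A type over $N$ does not fork over $M\le N$ if, for some $M_0\le M$ of size $\lambda$, its restrictions to the models of size $\lambda$ between $M_0$ and $N$ are basic and do not fork over $M_0$. It is basic if it does not fork over $N$.

A frame is *weakly unidimensional* if, whenever $M<M_1$ and $M<M_2$, some basic type over $M$ realized in $M_2$ has more than one extension to $M_1$.

We give a new proof of the main results of Shelah's paper [1].

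**Theorem 1.** Let $\mathfrak s$ be an $\omega$-successful good $\lambda$-frame, and assume $2^{\lambda^{+n}}<2^{\lambda^{+n+1}}$ for all $n<\omega$.

- (a) $K$ has a model in every cardinal $\mu\ge\lambda$.
- (b) For every $\mu\ge\lambda^{+3}$, $\mathfrak s[\mu]$ is a good $\mu$-frame categorical in $\mu$. For $\mu=\lambda^{+\omega}$, its models are those of size $\mu$ lying in the AEC generated by every $\mathfrak s^{+n}$.
- (c) If $\mathfrak s$ is weakly unidimensional, or if $K$ is categorical in $\lambda^+$, then $K$ is categorical in every $\mu>\lambda$.
- (d) If $K$ is categorical in $\lambda$ and $\mathfrak s$ is not weakly unidimensional, then none of the frames in (b) is weakly unidimensional.

**Corollary 2.** Assume the same cardinal arithmetic. Let $K$ be an AEC with $\mathrm{LS}(K)\le\lambda$ that is categorical in $\lambda$ and $\lambda^+$ and has a model of size $\lambda^{++}$. Suppose that $I(\lambda^{+n+2},K)<\mu_{\rm unif}(\lambda^{+n+2},2^{\lambda^{+n+1}})$ for all $n$. Then $K$ is categorical in every $\mu\ge\lambda$.

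The bound is that of the published nonstructure theorems [2]; the 2004 text of [1] writes $\mu_{\rm wd}$. There, as here, it serves only to obtain an $\omega$-successful frame.

**Earlier proofs.** Shelah develops orthogonality, regular types and dimension over ten sections. He then runs a simultaneous induction on weak and strong forms of existence, uniqueness and primeness for stable systems. Shelah and Vasey [3] replace the last part by an axiomatic theory of multidimensional independence. Their 72-page paper proves further results, but it still quotes much of the earlier theory. The recent preprint [9] on eventual categoricity in ZFC starts from categoricity above a large threshold, so it does not give Theorem 1.

**What is new.** We replace the machinery of systems by one observation. Weak diamond produces a model that is *isolated* over the boundary of a cube. Using such a model in two different directions gives existence, symmetry and uniqueness in the next dimension at once (Section 5, Step 1). A single extension lemma then handles all large cardinals. We need no regular types, ranks, dimensions or axioms for multidimensional independence. The proof of Theorem 1 quotes only weak diamond and the two-dimensional theory in [2, Chapter II] that underlies the definition of "successful". No lemma of [1] or [3] is assumed.

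The weak diamond tree and systems indexed by finite sets go back to [7]. Conjugation, Lemma 8 and Proposition 9 adapt ideas of [1]. The use of minimal types follows the classical Vaughtian pair argument, as in [8].

**Scope.** Theorem 1 contains the existence, good-frame, categoricity and unidimensionality assertions of the Major Conclusion of [1, §12]. Corollary 2 is that paper's final Conclusion. Shelah also records that two properties defined through his machinery, "beauty" and NDOP, pass to the large frames. We do not reprove those assertions. Theorem 11 takes the place of his theorem on beauty.

## 2. The input

Fix a successful good $\kappa$-frame, and work inside a saturated model of size $\kappa^+$. Unless stated otherwise, models have size $\kappa$, sets have size at most $\kappa$, and chains are increasing and continuous. Embeddings are strong. A map is *elementary* if it extends to an automorphism. A *conjugate over $Z$* is an image under an automorphism fixing $Z$ pointwise.

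We use the following facts from [2, II, §§1, 4, 6–8]; see also [4].

**(S1)** A model is *brimmed over $M$* if it is the union of a chain of limit length $<\kappa^+$, starting at $M$, in which each successor is universal over its predecessor. Such chains exist in every limit length $<\kappa^+$, and their unions are all isomorphic over $M$. The brimmed models are the copies of the superlimit. A larger model realizing all basic types over its submodels of size $\kappa$ is saturated, that is, model-homogeneous for size $\kappa$. The saturated model of size $\kappa^+$ is unique, also over any submodel of size $\kappa$.

**(S2)** There is a nonforking relation NF on squares of models that respects the frame. It satisfies invariance, monotonicity, symmetry, disjointness, existence and uniqueness. Write $A\downarrow_MB$ if $A$ and $B$ lie in models that are in NF position over $M$. *Long transitivity* holds: for chains $M_i\le R_i$ with $R_i\downarrow_{M_i}M_{i+1}$, we have $R_0\downarrow_{M_0}M_j$ for all $j$.

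**(S3)** Say that $Z$ *dominates* a model $P\supseteq MZ$ over $M$ if $X\downarrow_MZ$ always implies $X\downarrow_MP$. An element with basic type over $M$ dominates some model over $M$.

**(S4)** In a pair of chains as in (S2), suppose each $R_{i+1}$ is brimmed over a model containing $R_iM_{i+1}$. Then $R_\delta$ is brimmed over $M_\delta$ at every limit $\delta<\kappa^+$.

**(S5)** The successor frame consists of the saturated models of size $\kappa^+$, with basic types lifted as in Section 1. Its order is $M\le^*N$, meaning that there are filtrations with $N_\alpha\downarrow_{M_\alpha}M_{\alpha+1}$. Successfulness makes the following condition on saturated $M\le N$ sufficient for $M\le^*N$:

$(\otimes)$ If $Q_0\le M$ and $Q_0\le Q_1\le N$ have size $\kappa$, then $M$ realizes every basic type over $Q_1$ that does not fork over $Q_0$.

### Elementary consequences

A model is *brimmed over a set* if it is brimmed over a model containing that set. By (S1), an elementary bijection $Z\to Z'$ extends to an isomorphism between any models brimmed over $Z$ and $Z'$.

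The relation $\downarrow$ obeys the usual rules.

- *Extension.* Some conjugate of $A$ over $M$ is independent from $B$ over $M$.
- *Stationarity.* Any two such conjugates are conjugate over $MB$.
- *Transitivity.* For $M\le N$, we have $A\downarrow_MNB$ if and only if $A\downarrow_MN$ and $A\downarrow_NB$.
- *Exchange.* If $A\downarrow_MB$ and $C\downarrow_MAB$, then $B\downarrow_MAC$.

For stationarity, enlarge the witnessing models using existence and transitivity of NF, then apply uniqueness. The last two rules hold for freely constructed configurations of models, hence in general by stationarity.

A chain of sets $(Z_\alpha)$ is **local** if, at every limit index $\delta$, a map on $Z_\delta$ that is elementary on all earlier $Z_\alpha$ is elementary. Chains of models are local. During a recursion we may *move* a local chain, replacing $Z_{\alpha+1}$ at stage $\alpha$ by any conjugate over $Z_\alpha$. Formally, we build increasing elementary maps on the $Z_\alpha$ and undo their union at the end.

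*Local character.* If $a$ is finite and $(M_i)_{i\le\delta}$ is a chain of limit length, then $a\downarrow_{M_i}M_\delta$ for some $i<\delta$. Indeed, move the chain to build $R_i$ as in (S4). Then some $R_i$ contains a conjugate of $a$ over $M_\delta$. By induction on cardinality, the same holds for directed unions of at most $\kappa$ models. It follows that independence of a finite tuple is preserved under such unions. We call this *continuity*.

*Conjugation.* Let $M\le M'$ be brimmed, and fix finitely many types of finite tuples over $M$. Some isomorphism $M\to M'$ sends them to their nonforking extensions. To see this, take $M''$ brimmed over $M'$. By local character, $M$ is brimmed over some $M^-$ over which the types do not fork. An isomorphism $M\to M''$ over $M^-$ sends them to their nonforking extensions. Do the same for $M'$, and compose with the inverse.

A set $J$ is *independent over $M$* if each member is independent over $M$ from every finite set of other members. By exchange, it suffices to check this for predecessors in a well-ordering. We will use the following observation twice.

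$(*)$ Let $J$ be independent over $M\le N$, with every finite subset independent from $N$ over $M$. If $a\in J$ dominates $N'$ over $N$, then every finite $c\subseteq J\setminus\{a\}$ satisfies $c\downarrow_MN'$.

Indeed, exchange gives $c\downarrow_MNa$. Domination and transitivity finish the argument.

**Lemma 3.** Let $(a_\alpha)_{\alpha<\kappa^+}$ be independent over $M$, and let $(N_\alpha)_{\alpha<\kappa^+}$ be a chain above $M$. Suppose each $a_\alpha$ dominates some model over every $M'\ge M$ with $a_\alpha\downarrow_MM'$. Then $a_\alpha\downarrow_MN_\alpha$ for some $\alpha$.

*Proof.* We may assume $a_\alpha\in N_{\alpha+1}$. Build chains $M_\alpha\le P_\alpha$ with $M_0=M$ and $N_\alpha\le P_\alpha$, re-embedding the $N_\alpha$ as we go. At stage $\alpha$:

1. Choose $M_\alpha^+$ brimmed over $M_\alpha$ with $M_\alpha^+\downarrow_{M_\alpha}P_\alpha$.
2. Place $N_{\alpha+1}$ so that it is independent over $N_\alpha$ from a model containing $P_\alpha M_\alpha^+$.
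3. Choose $M_{\alpha+1}$ dominated by $a_\alpha$ over $M_\alpha^+$.
4. Choose $P_{\alpha+1}$ brimmed over everything so far.

Long transitivity and transitivity give $M_\alpha^+\downarrow_{M_\alpha}N_\beta$ for every $N_\beta$ already placed. By $(*)$, continuity and induction on $\alpha$, every finite subset of $\{a_\gamma:\alpha\le\gamma<\beta\}$ is therefore independent from $M_\alpha^+$ over $M$. In particular $a_\alpha\downarrow_MM_\alpha^+$, so step 3 is possible.

The unions of the two chains are saturated, and step 1 ensures $(\otimes)$. Hence $P_\alpha\downarrow_{M_\alpha}M_{\alpha+1}$ for club many $\alpha$. For these, transitivity gives $a_\alpha\downarrow_MN_\alpha$. ∎

**Corollary 4.** The orders $\le^*$ and $\le$ agree on saturated models of size $\kappa^+$.

*Proof.* Given a type $p$ as in $(\otimes)$, choose in $M$ an independent set of $\kappa^+$ realizations of $p|Q_0$. Apply Lemma 3 to the constant chain $Q_1$, using (S3). ∎

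## 3. Two consecutive levels

Assume the hypotheses of Theorem 1, and put $\lambda_n=\lambda^{+n}$. A model of $\mathfrak s^{+n}$ has *level $n$*. By Corollary 4, all levels carry the order of $K$. Each level $n\ge1$ is categorical.

We work in a union $\mathfrak C$ of an increasing sequence of models of levels $0,1,2,\dots$. Every subset of size at most $\lambda_n$ lies in a submodel of level $n$. An isomorphism between such submodels extends, one level at a time, to an automorphism of $\mathfrak C$. Thus Section 2 applies at every level.

Fix $n$, and put $\kappa=\lambda_n$. For an object $X$ of size $\kappa^+$, let $(X_\alpha)_{\alpha<\kappa^+}$ denote a filtration. "Almost all" means all in some club. We pass to clubs and reindex freely. For $M\le N$ of level $n+1$, Corollary 4 gives
$$N_\alpha\downarrow_{M_\alpha}M_\beta\quad\text{for almost all $\alpha$ and all $\beta\ge\alpha$.}\tag{1}$$

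For sets $Z\subseteq Z'$ and models $R\supseteq Z$ and $R'$, write $(Z,R)\prec(Z',R')$ if

- $R'$ is brimmed over $RZ'$, and
- $R\downarrow_NZ'$ for every model $N$ with $Z\subseteq N\le R$.

A *$\prec$-chain* is a chain of pairs whose consecutive terms are so related. Moving produces one over any chain of models.

**Lemma 5.**

- (a) In a $\prec$-chain, $(Z_i,R_i)\prec(Z_j,R_j)$ whenever $i<j<\kappa^+$.
- (b) If its length is $\kappa^+$, then $\bigcup R_i$ is brimmed over $\bigcup Z_i$ at level $n+1$.
- (c) If $R$ is brimmed over $M$ at level $n+1$, then $(M_\alpha,R_\alpha)\prec(M_\beta,R_\beta)$ for almost all $\alpha<\beta$.
- (d) (*Tameness.*) If $M$ has level $n+1$, finite tuples conjugate over every $M_\alpha$ are conjugate over $M$.

*Proof.* Any model $N_i$ between $Z_i$ and $R_i$ can be continued to a chain with $Z_j\subseteq N_j\le R_j$. Choose $N_{j+1}\supseteq Z_{j+1}$ brimmed over $N_j$ and independent from $R_j$ over $N_j$. By uniqueness of brimmed models over $R_jZ_{j+1}$, we may assume $R_{j+1}$ is brimmed over $R_jN_{j+1}$. Long transitivity gives the independence in (a). Taking $N_i=R_i$ and using (S4) gives the brimmedness.

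This interpolation reduces (b) to a $\prec$-chain $(M_\alpha,R_\alpha)$ over a model $M$ of level $n+1$. Let $C\ge M$ have level $n+1$. Pass to a club on which (1) holds for $C$ and $R_0$ is brimmed over $M_0$. Every embedding $C_0\to R_0$ over $M_0$ extends to an embedding $C\to\bigcup R_\alpha$ over $M$: at each step, use stationarity and the universality of $R_{\alpha+1}$.

So $\bigcup R_\alpha$ is universal over $M$. For (d), put both tuples in $C_0$ and start with two embeddings that give them the same image. The same recursion with isomorphisms shows that all unions of $\prec$-chains over $M$ are isomorphic over $M$.

Now build $(R^\xi)_{\xi\le\kappa^+}$, with $R^0=M$ and each $R^{\xi+1}$ the union of a $\prec$-chain over $R^\xi$. Its union $R^*$ is brimmed over $M$. For almost all $\beta$, the models $R^\xi\cap R^*_\beta$, $\xi<\beta$, form a chain with brimmed steps and union $R^*_\beta$. Hence $R^*_\beta$ is brimmed over $R^*_\alpha M_\beta$ for almost all $\alpha<\beta$. Together with (1), this proves (c). The uniqueness just established gives (b). ∎

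**Lemma 6 (Pushing).** Suppose $A\downarrow_MB$ at level $n+1$, and $X\subseteq MA$ has size at most $\kappa$. Some automorphism fixes $X$ pointwise and sends $B$ into $M$. Consequently $A_\alpha\downarrow_{M_\alpha}B_\alpha$ for almost all $\alpha$.

*Proof.* We may enlarge $A$ to be brimmed over $M$. By (S4) and categoricity, $(M,A)$ is the union of a $\prec$-chain $(M^i,A^i)_{i<\kappa^+}$ of level $n+1$, with $M^{i+1}$ brimmed over $M^i$. Choose $i$ with $X\subseteq A^i$. Then $A^i\downarrow_{M^i}MB$, and $M$ contains a conjugate of $B$ over $M^i$. Stationarity gives the automorphism. For the last assertion, take $X=A_\alpha$ and use (1). ∎

Let $a$ be finite and $M$ of level $n+1$. A *base* of $\mathrm{tp}(a/M)$ is a model $M_0\le M$ of level $n$ such that $a\downarrow_{M_0}X$ for all $X\subseteq M$ of size at most $\kappa$. Bases exist by (1). A $\prec$-chain shows that every type over $M_0$ has an extension to $M$ with base $M_0$. This extension is unique by tameness. By pushing, nonforking extensions keep their bases. Consequently, for $M\le M'$, we have $a\downarrow_MM'$ exactly when $\mathrm{tp}(a/M')$ has a base in $M$.

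### Isolated and prime models

Let $Z\subseteq Z'$. A model $P\supseteq Z$ is **isolated over $Z$ relative to $Z'$** if every embedding of $P$ fixing $Z$ extends to an automorphism fixing $Z'$. Equivalently, all conjugates of $Z'$ over $Z$ are conjugate over $P$. Isolation passes to submodels containing $Z$. It is preserved when either $P$ or $Z'$ is conjugated over $Z$.

A model is *prime* over $Z$ if it contains $Z$ and embeds over $Z$ into every model of its level containing $Z$.

**Lemma 7.** Let $(Z_\alpha)_{\alpha\le\kappa^+}$ be a local filtration of $Z$, with $Z_{\kappa^+}=Z$. Let $Q$ be brimmed over $Z$ at level $n+1$.

- (a) For some $\alpha$, some model is isolated over $Z_\alpha$ relative to $Z_{\alpha+1}$.
- (b) There is $P\supseteq Z$ of level $n+1$ such that, for almost all $\alpha$, every embedding of $P_\alpha$ over $Z_\alpha$ is conjugate over $Z_{\alpha+1}$ to an embedding into $Q_\alpha$.
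- (c) If $M\subseteq Z$ has level $n+1$, there is $P\supseteq Z$ of that level such that $Z_\alpha$ dominates $P_\alpha$ over $M_\alpha$ for almost all $\alpha$.
- (d) If $P\supseteq Z$ has level $n+1$, and $P_\alpha$ is isolated over $Z_\alpha$ relative to $Z_\beta$ for almost all $\alpha<\beta$, then $P$ is prime over $Z$.

*Proof.* A *run* is a chain of elementary maps $f_\alpha:Z_\alpha\to P_\alpha$, with $P_{\alpha+1}$ brimmed over $P_\alpha$. Any elementary extension may be chosen as $f_{\alpha+1}$, and locality handles limits. At the end there is an embedding $g:\bigcup P_\alpha\to Q$ inverting all the $f_\alpha$.

(a) Suppose not. At every stage there are two choices of $f_{\alpha+1}$ that are not conjugate over $P_\alpha$. Build the resulting binary tree of runs, with an embedding $g_\eta$ for each branch $\eta$. Enumerate the models coherently along branches.

Since $2^\kappa<2^{\kappa^+}$, the Devlin–Shelah principle $\Theta$ holds [5, §§6–7]. It says that, for any functions $g_\eta:\kappa^+\to\kappa^+$ indexed by $\eta\in2^{\kappa^+}$ and any club, there are $\eta,\nu$ first differing at a point $\delta$ of that club with $g_\eta|\delta=g_\nu|\delta$. So two branches split at some $\delta$ while their embeddings agree on the common model $P_\delta$. This makes their choices of $f_{\delta+1}$ conjugate over $P_\delta$, a contradiction.

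(b) Call a choice of $f_{\alpha+1}$ *bad* if no elementary extension of $f_{\alpha+1}^{-1}$ sends $P_\alpha$ into $Q_\alpha$. Make a bad choice whenever possible. The final embedding $g$ sends $P_\alpha$ into $Q_\alpha$ for almost all $\alpha$. At those stages no bad choice existed. Identifying $P$ with its image gives the assertion.

(c) First pass to a club on which $M_\alpha\subseteq Z_\alpha\subseteq Q_\alpha$, $M_{\alpha+1}$ is brimmed over $M_\alpha$, and $Q_\alpha\downarrow_{M_\alpha}M_{\alpha+1}$. Take $P$ from (b). For almost all $\alpha$, every conjugate of $P_\alpha$ over $Z_\alpha$ is independent from $M_{\alpha+1}$ over $M_\alpha$. If $X\downarrow_{M_\alpha}Z_\alpha$, universality and stationarity send $X$ into $M_{\alpha+1}$ over $Z_\alpha$. Hence $X\downarrow_{M_\alpha}P_\alpha$.

(d) Embed the $P_\alpha$ successively into the given model. By isolation, each embedding remains elementary after adjoining the identity on $Z_{\alpha+1}$. By saturation, it then extends to $P_{\alpha+1}$. ∎

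**Lemma 8.** At every level $\ge1$, for every $M$ and finite $a$, there is a prime model $M[a]$ over $Ma$. It is dominated by $a$ over $M$.

*Proof.* Start a filtration of $M$ at a base of $\mathrm{tp}(a/M)$. The chain $M_\alpha a$ is local, by continuity, stationarity and tameness. Take $P$ from Lemma 7(c). Domination and stationarity give the hypothesis of Lemma 7(d), so $P$ is prime.

Apply the same argument one level higher, to an extension of $\mathrm{tp}(a/M)$ with base $M$. It gives $M'\ge M$ of the same level as $M$ such that $a\downarrow_MM'$ and $a$ dominates a model over $M'$. By conjugation, $a$ dominates a model over $M$. The prime model embeds into it, so it too is dominated. ∎

A *tower* over $M$ is a chain with $M^0=M$ and $M^{j+1}=M^j[a_j]$. By primeness, every extension of $M$ of the same level is the union of a tower.

Towers admit *base change*. Suppose $T$ is the union of this tower, $M\le N$, and $T\downarrow_MN$. Then there is a tower $N^{j+1}=N^j[a_j]$ over $N$ with $M^j\le N^j$ and $a_j\downarrow_{M^j}N^j$. Indeed, extension and primeness produce such a tower around a copy of the original one. By domination and long transitivity, the copy is independent from $N$ over $M$. Stationarity identifies it with the original.

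## 4. Continuity of nonforking amalgamation

**Proposition 9.** Work at a level $\ge1$. Suppose $A$ is brimmed over $M\le B$, and $a\downarrow_MB$ for every finite $a\subseteq A$. Then $A\downarrow_MB$.

*Proof.* **Step 1.** There is $R\le A$, the union of a tower over $M$ on an independent set, such that $b\downarrow_MR$ implies $b\downarrow_MA$ for every element $b$.

Build a tower $R_\alpha$ over $M$ inside a chain $A_\alpha$ with brimmed steps, where $A_0$ is brimmed over $M$. Whenever some $b_\alpha$ is independent over $M$ from $R_\alpha$ but not from $A_\alpha$, put $R_{\alpha+1}=R_\alpha[b_\alpha]$. By Lemma 3, the process stops. The last $A_\alpha$ is isomorphic to $A$ over $M$.

**Step 2.** We have $R\downarrow_MB$.

Base change the tower of $R$ to $B$ one step at a time. By $(*)$ and continuity, finite sets of unused generators remain independent over $M$ from the model constructed so far. The construction therefore continues to the end, and long transitivity applies.

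**Step 3.** We have $A\downarrow_RB$.

Identify types that have a common nonforking extension. Say that a type *lives on* $S$ if it is represented over $S$. Write $p\perp q$ if, over a model on which both live, any realizations of $p$ and $q$ are independent. By conjugation, the choice of model does not matter.

For $q$ living on $S\le T$, call $(S,T)$ *$q$-closed* if every realization of $q|S$ realizes $q|T$. If $T$ is the union of a tower over $S$ with successive types $p_j$, then
$$(S,T)\text{ is $q$-closed}\iff q\perp p_j\text{ for all }j.\tag{2}$$
The forward implication is immediate. The reverse follows by induction, using domination and continuity.

Write $B$ as a tower $(B^\xi,b_\xi)$ over $M$. By Step 2, we can base change it to a tower $(R^\xi,b_\xi)$ over $R$. We construct a chain $A^\xi\ge R^\xi$ such that $(R^\xi,A^\xi)$ is $q$-closed for every 1-type $q$ living on $B^\xi$. Step 1 allows $A^0=A$. Local character and continuity handle limits.

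At a successor, closedness gives $b_\xi\downarrow_{B^\xi}A^\xi$. By domination,
$$R^{\xi+1}\downarrow_{R^\xi}A^\xi\quad\text{and}\quad B^{\xi+1}\downarrow_{B^\xi}A^\xi.$$
Write $A^\xi$ as a tower over $R^\xi$, with types $p_j$. Let $A^{\xi+1}$ be its base change to $R^{\xi+1}$.

Suppose $q$ lives on $B^{\xi+1}$, and fix $j$. Pushing gives an automorphism $g$ that fixes a base of $p_j$ and sends $B^{\xi+1}$ into $B^\xi$. Then $gp_j=p_j$, and $gq\perp p_j$ by (2). Thus $q\perp p_j$, and (2) shows that the new pair is $q$-closed.

Long transitivity now gives $A\downarrow_RB$. Steps 2 and 3 prove the proposition. ∎

**Corollary 10.** Let $n\ge1$, and let $\delta\le\kappa^+$ be a limit. Suppose $M_\alpha\le A_\alpha,B_\alpha$ are chains of level $n$ with $A_\alpha\downarrow_{M_\alpha}B_\alpha$ for $\alpha<\delta$. If $\delta=\kappa^+$, assume their unions have level $n+1$. If $A_\delta$ is brimmed over $M_\delta$, then $A_\delta\downarrow_{M_\delta}B_\delta$.

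*Proof.* Let $a\subseteq A_\delta$ be finite. By local character or (1), there is $\alpha$ with $a\subseteq A_\alpha$ and $a\downarrow_{M_\alpha}M_\beta$ for $\alpha\le\beta<\delta$. Transitivity gives $a\downarrow_{M_\alpha}B_\beta$. Continuity, or the characterization by bases, gives $a\downarrow_{M_\delta}B_\delta$. Apply Proposition 9. ∎

## 5. Cubes

A *$k$-cube* is an increasing family $(M_u)_{u\subseteq k}$ of models of one level. Its *faces* are the families $(M_u)_{v\subseteq u\subseteq w}$. Its *top* is $M_k$, and its *boundary* is the family with the top removed. We use the same name for a family and its union. A map of a family is a compatible family of embeddings. It is elementary if one automorphism induces it.

For $i<k$, put
$$F_i=M_{k\setminus\{i\}},\qquad \partial F_i=(M_u)_{u\subsetneq k\setminus\{i\}},\qquad D_i=(M_u)_{i\in u\subsetneq k}.$$
Thus $D_i$ is the boundary of the face opposite $F_i$, and its union is $\bigcup_{j\ne i}F_j$. For a model $N$ with $\partial F_i\subseteq N\le F_i$, call the cube *$(i,N)$-free* if $F_i\downarrow_ND_i$.

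Every $0$-cube is standard. For $k\ge1$, a cube is *almost standard* if its proper faces are standard and its top is brimmed over its boundary. It is **standard** if it is also $(i,N)$-free for all $i$ and $N$. We regard a pair of $k$-cubes $A\le A'$ as a $(k+1)$-cube $(A,A')$.

**Theorem 11.** For all $k,n\ge1$:

1. Standard $k$-cubes of level $n$ exist. Every isomorphism between their boundaries is elementary, and hence extends to the tops.
2. If $A$ is a standard $(k-1)$-cube of level $n+1$, then $(A_\alpha,A_\beta)$ is standard for almost all $\alpha<\beta$.
3. If $A$ is a standard $k$-cube of level $n+1$, then along some club the $A_\alpha$ are standard and $(\partial A_\alpha)_{\alpha\le\lambda_{n+1}}$ is local.

*Proof.* We induct on $k$, for all $n$ at once. For $k=1$, use (S1), Lemma 5(c) and the locality of chains of models.

Assume the theorem up to $k$. By (1), isomorphisms can be extended vertex by vertex. In particular, all standard $k$-cubes of a given level are isomorphic.

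Let $\partial$ be the boundary of a standard $k$-cube. A *continuation* of $\partial$ is another such boundary $\partial'\ge\partial$ for which $(G,G')$ is standard whenever $G,G'$ are corresponding faces not containing the top. Extending vertex by vertex shows that every isomorphism of boundaries extends to an elementary isomorphism of their continuations. Call a model *isolated over $\partial$* if it is isolated relative to one, equivalently every, continuation.

Fix a standard $k$-cube $A$ of level $n+1$, and write $\partial_\alpha=\partial A_\alpha$. By induction we can pass to a club on which this chain is local and all proper faces of $(A_\alpha,A_\beta)$ are standard. Enlarging the top of such a cube gives an almost standard $(k+1)$-cube.

Lemma 7(a) gives an isolated model over some $\partial_\alpha$. Hence there is one over the boundary of every standard $k$-cube, at every level $\ge1$. By universality, it can be chosen inside the top.

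**Step 1: existence and uniqueness.** Let $C$ be an almost standard $(k+1)$-cube. We make two observations.

*(A) Suppose $C$ is $(i,N)$-free, with $N$ isolated over $\partial F_i$. Every isomorphism $e$ from $\partial C$ onto the boundary of an almost standard $(i,eN)$-free cube is elementary.*

By induction, $e$ is elementary on $D_i$, which is a continuation of $\partial F_i$. By isolation, it is elementary on $ND_i$. By stationarity, it is elementary on $F_iD_i$.

*(B) Suppose $i\ne j$, $\partial F_i\subseteq N\le F_i$ and $\partial F_j\subseteq N'\le F_j$. Then $\partial C$ is isomorphic to the boundary of an almost standard cube that is both $(i,N)$-free and $(j,N')$-free.*

Let $P$ be the top of $C$. Replace $F_i$ by a conjugate $F_i'$ over $N$, and then $F_j$ by a conjugate $F_j'$ over $N'$, so that
$$F_i'\downarrow_NP,\qquad F_j'\downarrow_{N'}PF_i'.$$
Leave the rest of the boundary fixed, and add a brimmed top.

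The first replacement fixes $D_i$. For $l\ne i$, the standard face with boundary $D_l$ gives $F_i\downarrow_N\bigcup_{m\ne i,l}F_m$. By stationarity, the replacement is elementary on $D_l$. So it preserves almost standardness, and the second replacement does too.

The result is $(j,N')$-free by construction. Since $F_j'\downarrow_PF_i'$, transitivity gives $F_i'\downarrow_NPF_j'$, so it is also $(i,N)$-free. This proves (B).

These observations give a criterion.

*(C) An almost standard cube that is $(i,N)$-free for one $i$ and one isolated $N$ is standard.*

Indeed, (A) makes each isomorphism from (B) elementary. So the cube is $(j,N')$-free for all $j\ne i$ and all $N'$. Choosing $N'$ isolated and exchanging $i$ with $j$ covers the remaining index.

Existence in (1) now follows from (B) and (C). Uniqueness follows from (A).

**Step 2: assertion (2).** Moving the local chain $(\partial_\alpha)$, we build a $\prec$-chain $(\partial_\alpha,R_\alpha)$ with $R_0$ brimmed over $\partial_0$. At stage $\alpha$, Lemma 5(a) shows that $R_\alpha$ is brimmed over $\partial_\alpha$. Together they form a standard $k$-cube, which by Step 1 is a lower face of a standard $(k+1)$-cube. The boundary of the opposite face is a continuation of $\partial_\alpha$. Move $\partial_{\alpha+1}$ onto it, and let $R_{\alpha+1}$ be the top.

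By Lemma 5(b), we may identify $\bigcup R_\alpha$ with the top $R$ of $A$. By Lemma 5(a) and (C), $(A_\alpha,A_\beta)$ is standard for almost all $\alpha<\beta$.

**Step 3: prime models.** We prove the following statement.

$(**)$ There is a prime isolated model $N$ over $\partial A$ such that $N_\alpha$ is isolated over $\partial_\alpha$ for almost all $\alpha$.

Choose $Q$ brimmed over $\partial A$, with $R$ brimmed over $Q$. Pass to a club on which Step 2 holds and $R_\alpha$ is brimmed over $Q_\alpha$. Take $N$ from Lemma 7(b).

Any two embeddings $N_\alpha\to Q_\alpha$ over $\partial_\alpha$ differ by an automorphism of $R_\alpha$. Together with the identity on $\partial_{\alpha+1}$, this is an automorphism of the boundary of $(A_\alpha,A_{\alpha+1})$. It is elementary by Step 1. Thus almost all $N_\alpha$ are isolated.

By Lemma 7(d), $N$ is prime. It therefore embeds into an isolated model of level $n+1$, and so is isolated itself.

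**Step 4: assertion (3).** Let $C$ be a standard $(k+1)$-cube of level $n+1$, and write $F=F_0$ and $D=D_0$. Choose $N$ as in $(**)$ over $\partial F$, with $F$ brimmed over $N$. By induction and Lemmas 5 and 6, for almost all $\alpha$ the cube $C_\alpha$ is almost standard and $(0,N_\alpha)$-free. It is standard by (C). We may also assume that $F_\alpha$ is brimmed over $N_\alpha$.

Along a club, $(D_\alpha)$ is local by induction. Isolation of each $N_\delta$, including $N$ itself, makes $Z_\alpha=N_\alpha D_\alpha$ local as well. By Lemma 7(c), after passing to another club, there is a chain $(P_\alpha)$ such that $Z_\alpha$ dominates $P_\alpha$ over $N_\alpha$.

Let $\delta\le\lambda_{n+1}$ be a limit. Suppose a map $f$ on $\partial C_\delta$ is elementary on every earlier boundary. It is elementary on $Z_\delta$, so we may assume it fixes $Z_\delta$. For $\alpha<\delta$, we then have $fF_\alpha\downarrow_{N_\alpha}Z_\alpha$, and hence $fF_\alpha\downarrow_{N_\alpha}P_\alpha$.

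Corollary 10 gives $fF_\delta\downarrow_{N_\delta}D_\delta$. Since also $F_\delta\downarrow_{N_\delta}D_\delta$, stationarity shows that $f$ is elementary. ∎

Standard cubes *compose*: if $(A,A')$ and $(A',A'')$ are standard, so is $(A,A'')$. Indeed, (2) supplies one triple with this property, and (1) makes all composable triples isomorphic.

## 6. Large models

Now put $\kappa=\lambda_2$. Models of level 2, and sets of size at most $\kappa$, are called *small*. Let $K'\subseteq K$ be the AEC generated by the small models. For small subsets of its members, compute independence and elementarity by embedding a small submodel into $\mathfrak C$.

For any set $X$, there is a directed system $(E_s)$ of small models, indexed by the finite $s\subseteq X$, in which every cube $(E_u)_{u\subseteq s}$ is standard. Construct it by induction on $|s|$. By Theorem 11(1), the diagram on the proper subsets of $s$ is isomorphic to a standard boundary, so it has a standard completion.

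Pass to the direct limit. For $Y\subseteq X$, put $E(Y)=\bigcup_{s\subseteq Y}E_s$. Transitivity gives $E_s\downarrow_{E_{s\cap t}}E_t$. By disjointness, $E(Y)$ has size $|Y|+\kappa$. **This proves Theorem 1(a).**

For $\mu>\kappa$, call $N\in K'$ *$\mu$-rich* if the following holds. Given a 1-type $p$ over a small $M\le N$ and fewer than $\mu$ small subsets of $N$, some realization of $p$ in $N$ is independent over $M$ from each of them.

If $|X|=\mu$, then $E(X)$ is $\mu$-rich. This follows from a stronger observation.

$(\dagger)$ For $x\notin Y$, every 1-type over a small $M\le E(Y)$ has a realization in $E(Y\cup\{x\})$ that is independent over $M$ from every small subset of $E(Y)$.

To see this, take its nonforking extension to a small $E(Y_0)\ge M$, where $Y_0\subseteq Y$. This does not fork over some $E_t$. Realize its restriction to $E_t$ in $E_{t\cup\{x\}}$, and use continuity.

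Call a class of 1-types *dense* if it is invariant under isomorphisms and, whenever $M<R$, it contains the type over $M$ of some element of $R\setminus M$.

**Lemma 12.** Suppose $N$ satisfies the richness condition for a dense class of types. Given small $M\le N$ and $R\ge M$, and fewer than $\mu$ small sets $V\subseteq N$, there is an embedding $g:R\to N$ over $M$ with $gR\downarrow_MV$ for every $V$. In particular, $N$ is $\mu$-rich.

*Proof.* Write $R$ as a tower $(R^j,a_j)$ with types in the dense class. While constructing $g$, maintain for each $V$ a chain of small models $V^j\le N$ containing $V\cup gR^j$. Choose $g(a_j)$ independent over $gR^j$ from every $V^j$, and extend by primeness. Domination and long transitivity give the conclusion. ∎

**Lemma 13 (Extension).** Let $N$ be $\mu$-rich, $|Y|<\mu$ and $x\notin Y$. Let $b$ be a finite tuple in $N$. Every embedding $f:E(Y)\to N$ extends to an embedding $E(Y\cup\{x\})\to N$ with $b$ in its range. The preimage of $b$ can be chosen to depend only on the types $f^{-1}(\mathrm{tp}(b/fE_s))$.

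*Proof.* There is a finite $t\subseteq Y$ with $b\downarrow_{fE_t}fE_s$ for all finite $s\subseteq Y$. Otherwise an increasing $\omega$-chain would contradict local character. Replacing the system by $(E_{t\cup s})_{s\cap t=\emptyset}$, we may assume $t=\emptyset$.

Choose $(fE_\emptyset)[b]\le N$. By domination, it is independent over $fE_\emptyset$ from every $fE_s$. Lemma 12 gives $R\le N$, brimmed over it, with the same independence. Choose $b'\subseteq E_{\{x\}}$ realizing $f^{-1}(\mathrm{tp}(b/fE_\emptyset))$, with $E_{\{x\}}$ brimmed over $E_\emptyset b'$. Extend $f$ by an isomorphism $E_{\{x\}}\to R$ sending $b'$ to $b$. By stationarity, $f$ is elementary on every finite union of the models treated so far.

We preserve this property while treating the remaining $s\ni x$ in order of size. Put $\partial_s=\bigcup_{u\subsetneq s}E_u$. By $(**)$, there is a prime isolated model $N_s\le E_s$ over $\partial_s$.

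No index already treated contains $s$. Thus any finite union $U\supseteq\partial_s$ of treated models lies in $\bigcup_{u\subsetneq s}E_{u\cup r}$, for some finite $r$ disjoint from $s$. If $r\ne\emptyset$, composition shows that $(E_u,E_{u\cup r})_{u\subseteq s}$ is standard. Therefore $N_s$ is isolated relative to $U$, and $E_s\downarrow_{N_s}U$. Both statements are trivial if $r=\emptyset$.

Extend $f$ to $N_s$ by primeness. By isolation, it is elementary on every $N_sU$. By Lemma 12, extend it to $E_s$ so that $fE_s\downarrow_{fN_s}fU$ for every $U$. By stationarity, it is elementary on every $E_sU$. ∎

Iterating Lemma 13 along an enumeration of $N$ gives the following.

**Corollary 14.** If $N$ is $\mu$-rich of size $\mu$, and $Y\subseteq X$ with $|Y|<\mu=|X|$, then every embedding $E(Y)\to N$ extends to an isomorphism $E(X)\cong N$.

## 7. Completion of the proofs

### Theorem 1(b)

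Fix $\mu>\lambda_2$. Call the $\mu$-rich models of size $\mu$ simply *rich*. They are all isomorphic by Corollary 14.

*The rich models are the models of $\mathfrak s[\mu]$.* In a rich model, extend a level-0 type through successive bases to level 2, and choose independent realizations recursively. By pushing, they are independent at level 0.

Conversely, suppose $N$ has the required independent sets. A submodel of level $n\le2$ has a cofinal family of at most $\lambda_n$ submodels of level 0. By Lemma 3 and tameness, each basic type over it is realized by all but at most $\lambda_n$ members of the corresponding independent set. Applying (S1) twice gives $N\in K'$. Lemma 12, for the basic types, then shows that $N$ is rich.

For $\mu=\lambda^{+\omega}$, a model of size $\mu$ lying in the AEC of every $\mathfrak s^{+n}$ is rich. Extend the given type through successive bases to a submodel containing all the given sets, and realize it by saturation. Since $\mathfrak C$ is such a model, uniqueness gives the converse.

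*Closure under unions.* Let $N$ be the union of a chain $(N_i)$ of rich models of length $<\mu^+$. Let $p$ be a nonalgebraic type over a small submodel. Then $p$ lives on a small submodel of some $N_i$. This is immediate if the cofinality of the chain exceeds $\kappa$, and otherwise follows from local character. Choose an independent set of $\mu$ realizations in $N_i$. By Lemma 3, each small set forks with at most $\kappa$ of them. Hence $N$ is rich.

Thus the rich models form an AEC in $\mu$ with a superlimit, joint embedding and no maximal models.

*Amalgamation, stability and tameness.* Let $E(Y)\le N_1,N_2$ be rich. By Corollary 14, each $N_i$ extends to a $\mu^+$-rich model of size $\mu^+$, and these two extensions are isomorphic over $E(Y)$. This gives amalgamation.

Apply Lemma 13 inside these extensions. It shows that every type of a finite tuple over $E(Y)$ is realized in $E(Y\cup\{x\})$, which gives stability. It also shows that such types are determined by their small restrictions. By Lemma 5(d), they are determined by their level-0 restrictions. Uniqueness of nonforking extensions follows.

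*Extension and symmetry.* Extension follows from $(\dagger)$ and pushing. For symmetry, take disjoint sets $Y,X_1,X_2$ of size $\mu$. Each element of $E(Y\cup X_1)$ is independent, over some $E_t$ with $t\subseteq Y$, from all small subsets of $E(Y\cup X_2)$. The same holds with 1 and 2 exchanged. By pushing, an element of either side with basic type over $E(Y)$ realizes its nonforking extension to the other side. By Corollary 14 and uniqueness, every instance of the symmetry axiom can be placed in this configuration.

Monotonicity, transitivity, density, local character and continuity hold for the lifted relation of any good frame. The nonforking amalgamation axiom follows from the other axioms. Both facts are in [2, II, §2]. ∎

### Theorem 1(c)

First, in any weakly unidimensional good $\lambda$-frame, every model of size $\lambda^+$ is saturated. Let $(M_\alpha)$ be a strictly increasing filtration, and let $R_0\ge M_0$. Build a chain of embeddings $f_\alpha:M_\alpha\to R_\alpha$, starting with the inclusion. If $f_\alpha$ is not onto, weak unidimensionality lets us make some element of $R_\alpha$, of basic type over $f_\alpha M_\alpha$, fork with $f_{\alpha+1}M_{\alpha+1}$.

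If this always happens, Fodor's lemma selects a single element at stationarily many stages. That contradicts local character at a selected stage that is a limit of selected stages. So some $f_\alpha$ is onto, and $R_0$ embeds into $M_\alpha$ over $M_0$.

Under either hypothesis of (c), therefore, every model of size $\lambda^+$ has level 1.

Call a nonalgebraic type $q$ over a level-0 model $M_0$ *minimal* if all its forking extensions are algebraic. Minimal types exist, since otherwise we could build an $\omega$-chain of forking extensions realized by one element. By tameness, $q$ has exactly one nonalgebraic extension to each model of level at most 2 containing $M_0$.

*Claim.* If $M_0\le M<N$ and $\|M\|>\lambda$, then $N\setminus M$ contains a realization of $q$.

Otherwise, Löwenheim–Skolem and a filtration give brimmed models $M'<N'$ of level 0 containing $M_0$, with no realization in $N'\setminus M'$. By conjugation, every brimmed extension of $M'$ has a proper brimmed extension with no new realization. Brimmed models are closed under unions of short chains, so we can iterate $\lambda^+$ times. The resulting model is not saturated. This contradiction proves the claim.

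The claim shows that the nonalgebraic extensions of minimal types are dense at levels 1 and 2. It also realizes them outside any given proper submodel, and such realizations are automatically independent.

The proof of Lemma 12, run at level 1, now shows that every model of size $\lambda_2$ has level 2. Every model of size $\mu>\lambda_2$ is then in $K'$, and it is rich by Lemma 12. Corollary 14 gives categoricity. ∎

### Theorem 1(d)

Let $M<M_1,M_2$ witness the failure of weak unidimensionality, and let $q$ be minimal over $M$. There is a basic $p\perp q$. If $M_1$ realizes $q$, take $p$ realized in $M_2$; otherwise take it realized in $M_1$. By conjugation, orthogonality persists over all level-0 extensions.

Let $N\ge M$ be rich of size $\mu$, and let $d$ realize the nonforking extension of $p$ to $N$. By tameness, $\mathrm{tp}(db/N)$ is the same for all realizations $b\notin N$ of $q$. The configuration used for symmetry therefore lets us absorb any such $b$ into a rich extension of $N$ while keeping $d$ independent.

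Repeat this with bookkeeping along a chain of pairs of length $\mu\cdot\omega$. We obtain rich models $N'<N''$ containing $M$, with no new realization of $q$. Rich extensions of $M$ are isomorphic over $M$ by Corollary 14, so this pair can be iterated $\mu^+$ times. The union is not saturated. By the first argument in the proof of (c), $\mathfrak s[\mu]$ is not weakly unidimensional. ∎

### Corollary 2

We use the same starting point as [1], supplied by [6] and [2, II, §§3 and 9; VII]. Under the hypotheses, $K$ has amalgamation in $\lambda$, its model of size $\lambda^+$ is saturated over size $\lambda$, and there is an $\omega$-successful good frame on $K_{\lambda^+}$.

To describe this frame, call a nonalgebraic type over a model of size $\lambda$ *$\lambda$-minimal* if it has at most one nonalgebraic extension to each model of that size. Such types exist. Each has exactly one nonalgebraic extension to any model of size $\lambda^+$, and these extensions are the basic types.

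Call a type *inevitable* if every proper extension of its domain of the same size realizes it. Some $\lambda$-minimal type is inevitable. Otherwise we could build a strictly increasing $\lambda^+$-chain omitting a given $\lambda$-minimal type, by omitting its nonalgebraic extension at each step. This would contradict saturation. By categoricity, every model of size $\lambda$ carries an inevitable $\lambda$-minimal type.

Take $M<N$ of size $\lambda^+$, with filtrations satisfying $N_\alpha\cap M=M_\alpha\ne N_\alpha$. Choose $a_\alpha\in N_\alpha\setminus M_\alpha$ realizing an inevitable $\lambda$-minimal type over $M_\alpha$. By Fodor's lemma, $a_\alpha=a$ on a stationary set $S$.

Given any other $N'>M$ of size $\lambda^+$, choose $\alpha\in S$ with $N'_\alpha\cap M=M_\alpha\ne N'_\alpha$. Then $N'\setminus M$ realizes $\mathrm{tp}(a/M_\alpha)$, and hence realizes $\mathrm{tp}(a/M)$. So this basic type is inevitable.

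Over every proper extension of $M$, this type has both an algebraic and a nonforking extension. Since $K$ is categorical in $\lambda^+$, the frame is weakly unidimensional. Theorem 1(c) gives categoricity above $\lambda^+$. ∎
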